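\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\im}{im}

\title[Nontrivial annular domains for Serrin's problem]{A short construction of nontrivial annular domains for Serrin's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamburov and Sciaraffia proved that, for every $n\geq 2$, there are smooth annular domains in $\R^n$, other than standard annuli, in which $-\Delta u=1$ has a positive solution that is constant on each boundary component and has constant normal derivative on the whole boundary. We give a short proof of their theorem, including the infinite sequence of smooth bifurcating branches. The domain and the solution are described by a single function, so that the linearization is a Robin problem. The bifurcation values are located by an explicit product of three increasing factors, and one integration by parts rules out all competing modes.
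\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

Let $n\geq2$. By an \emph{annular domain} we mean a connected set $\Om=\Om_0\setminus\overline{\Om}_1$, where $\Om_1\Subset\Om_0$ are bounded domains of $\R^n$. Writing $\nu$ for the \emph{inner} unit normal to $\p\Om$, we consider the overdetermined problem
\begin{equation}\label{eq:prob}
\begin{cases}
-\Delta u=1 & \text{in }\Om,\\
u=0,\ \ \p_\nu u=c & \text{on }\p\Om_0,\\
u=a,\ \ \p_\nu u=c & \text{on }\p\Om_1,
\end{cases}
\end{equation}
with constants $a,c>0$. Any solution is positive in $\Om$ by the maximum principle.

Two nearby problems are rigid. If there is no hole, the domain is a ball, by Serrin's theorem \cite{Ser}. If the Neumann datum on $\p\Om_1$ is replaced by a nonpositive constant, the domain is a standard annulus, by the work of Reichel \cite{Rei} and Sirakov \cite{Sir}. Kamburov and Sciaraffia \cite{KS} discovered that \eqref{eq:prob} is not rigid. Our purpose is to give a short proof of their result.

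\begin{theorem}[Kamburov--Sciaraffia]\label{thm:main}
For every $n\geq2$ there are an annular domain $\Om\subseteq\R^n$ with real analytic boundary and constants $a,c>0$ such that \eqref{eq:prob} has a solution $u\in C^\infty(\overline\Om)$, and neither component of $\p\Om$ is a sphere.
\end{theorem}

We also prove the refined statement \cite[Theorem 2.2]{KS}, which provides infinitely many smooth branches of such domains; see Theorem \ref{thm:branch}.

The proof in \cite{KS} follows the scheme of Schlenk and Sicbaldi \cite{SS} and of Fall, Minlend and Weth \cite{FMW17}. One solves the Dirichlet problem on a perturbed annulus and applies the Crandall--Rabinowitz theorem \cite{CR} to the nonlocal operator that sends the two boundary perturbations to the Neumann data. Most of the work is spectral. The eigenvalues of a family of $2\times2$ matrices are computed, differentiated in the inner radius, shown to increase with the degree of the spherical harmonic, and estimated for large degree. The range of the linearization is then found in Sobolev spaces and transferred to H\"older spaces. Agostiniani, Borghini and Mazzieri \cite{ABM} adapted the construction to planar domains with $a=0$ and two different Neumann constants. Further bifurcation results on annuli appear in \cite{CP,EFRS}. For $n=2$, Cerezo, Fern\'andez and Mira \cite{CFM} recover the domains of \cite{KS} inside two-parameter families given by elliptic functions. Their method yields global information, but it is considerably longer and is confined to the plane.

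We keep from \cite{KS} the radial family, the use of a symmetry group to remove translations, and the appeal to the theorems of Crandall--Rabinowitz and Kinderlehrer--Nirenberg. No result of \cite{KS} is assumed. Three observations replace the rest of their argument.
\begin{enumerate}
\item One function on the annulus can describe both the domain and the solution, with the Dirichlet conditions built in. The equation becomes local, and its linearization is a Robin problem, which is Fredholm of index zero by Schauder theory.
\item On a given annulus this Robin problem can degenerate in at most two degrees, and translations occupy one of them. So different degrees never have to be compared.
\item On a suitable interval of radii, degeneracy in degree $k\geq 2$ means that a product of three increasing factors equals $1$. This gives the bifurcation values, their order, their limit and the transversality condition.
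\end{enumerate}
No eigenvalue is computed, and neither $n=2$ nor the radial mode needs separate treatment.

The idea behind (1) is known. The Robin form of the linearization is classical in the theory of water waves. Reformulations of overdetermined problems with a single unknown are used by D\'avila, del Pino, Musso and Wheeler \cite[Sections 2 and 4]{DDMW} and, for vanishing Neumann data, by Fall, Minlend and Weth \cite{FMW23}; see also \cite{EFRS}. The argument for (2) is a standard Sturm--Liouville count, combined with the translation mode already noticed in \cite{KS}. We have not seen (2) and (3) used for this problem.

Section \ref{sec:outline} states the refined theorem and deduces Theorem \ref{thm:main} from it. Section \ref{sec:setup} carries out (1), and Section \ref{sec:kernel} carries out (2) and (3). The proof is completed in Section \ref{sec:proof}. The standard theorems that we quote are stated in the Appendix.

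\section{The radial family and a refinement of the main theorem}\label{sec:outline}

We use polar coordinates $x=r\theta$, $\theta\in\Sph$. For $\la\in(0,1)$, let $\Om_\la=\{\la<r<1\}$, with boundary spheres $\Gamma_\la=\{r=\la\}$ and $\Gamma_1=\{r=1\}$. Put
\begin{equation}\label{eq:kappa}
\ka=\ka(\la):=n\,\frac{1+\la^{n-1}}{1-\la^n},\qquad c_\la:=\frac1\ka,
\end{equation}
and define a smooth radial function $u_\la$ on $\R^n\setminus\{0\}$ by
\[
r^{n-1}u_\la'(r)=\frac{1-r^n}{n}-c_\la,\qquad u_\la(1)=0.
\]

\begin{lemma}\label{lem:radial}
The number $a_\la:=u_\la(\la)$ is positive, and $u_\la$ solves \eqref{eq:prob} in $\Om_\la$ with $a=a_\la$ and $c=c_\la$.
\end{lemma}

\begin{proof}
The definitions give $u_\la'(\la)=c_\la=-u_\la'(1)$ and
\begin{equation}\label{eq:radial}
u_\la''+\frac{n-1}{r}\,u_\la'=-1\qquad\text{for all }r>0.
\end{equation}
Hence $\big(u_\la+\frac12(u_\la')^2\big)'=-(n-1)(u_\la')^2/r$. Integrating over $(\la,1)$, we obtain $a_\la=(n-1)\int_\la^1(u_\la')^2\,dr/r>0$.
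\end{proof}

For a pair $\bv=(v_1,v_2)$ of small functions on $\Sph$, define the annular domain
\[
\Om_\la^{\bv}:=\{r\theta:\ \la+v_1(\theta)<r<1-v_2(\theta)\}.
\]
We identify a function $v$ on $\p\Om_\la$ with the pair $(v(\la\theta),v(\theta))$, and write $\langle\cdot,\cdot\rangle_\la$ for the inner product of $L^2(\p\Om_\la)$.

Given an integer $k\geq2$, we call a subgroup $G\leqslant O(n)$ \emph{admissible in degree $k$} if
\begin{itemize}
\item[(G1)] $G$ fixes no nonzero vector of $\R^n$;
\item[(G2)] the $G$-invariant spherical harmonics of degree $k$ form a line $\R Y$.
\end{itemize}
For example, $O(n-1)\times\Z_2$ is admissible in every even degree $k\geq2$, with $Y$ the zonal harmonic about the $x_n$-axis. A subscript $G$ on a function space denotes its $G$-invariant subspace.

\begin{theorem}\label{thm:branch}
For each $n\geq2$ there are numbers $0<\la_2<\la_3<\cdots$, converging to $1$, with the following property. Let $\alpha\in(0,1)$, let $k\geq2$, and let $G$ be admissible in degree $k$. Then there are a pair $\bz=(b_1Y,b_2Y)$ with $b_1,b_2>0$ and $\langle\bz,\bz\rangle_{\la_k}=1$, and a smooth curve
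\[
(-\varepsilon,\varepsilon)\ni s\longmapsto(\by(s),\la(s))\in\big(C^{2,\alpha}_G(\Sph)\big)^2\times(0,1)
\]
with $\by(0)=0$, $\la(0)=\la_k$ and $\langle\by(s),\bz\rangle_{\la_k}=0$, such that for every $s$ problem \eqref{eq:prob} has a solution $u\in C^{2,\alpha}(\overline\Om)$ with
\[
\Om=\Om_{\la(s)}^{\bv(s)},\qquad\bv(s)=s(\bz+\by(s)),\qquad a=a_{\la(s)},\qquad c=c_{\la(s)}.
\]
\end{theorem}

The groups allowed in \cite[Theorem 2.2]{KS} are admissible in every positive degree in which they have a nonzero invariant harmonic. That theorem is therefore Theorem \ref{thm:branch}, applied along the sequence of these degrees.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:branch} with $k=2$ and $G=O(n-1)\times\Z_2$. As $s\to0$ we have $v_j(s)/s\to b_jY$ uniformly, so both $v_1(s)$ and $v_2(s)$ are nonconstant for small $s\neq0$. Thus neither boundary component is a sphere centered at the origin. Both components are $G$-invariant, and by (G1) a $G$-invariant sphere can have no other center. The regularity assertions follow from Theorem \ref{thm:KN}.
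\end{proof}

\section{Reformulation with one unknown and its linearization}\label{sec:setup}

Fix $\alpha\in(0,1)$ and $G\leqslant O(n)$, and set
\[
X=C^{2,\alpha}_G(\overline\Om_\la),\qquad Z=C^{0,\alpha}_G(\overline\Om_\la)\times C^{1,\alpha}_G(\p\Om_\la).
\]
The maps $(t,\theta)\mapsto\la^t\theta$ identify all the $\overline\Om_\la$ with $[0,1]\times\Sph$. In this way we regard $X$ and $Z$ as independent of $\la$. Derivatives in $\la$ of elements of these spaces are taken at fixed $(t,\theta)$.

The radial vector field $N:=\ka\nabla u_\la$ equals $\nu$ on $\p\Om_\la$. To a small $w\in X$ we associate a map and a function on $\overline\Om_\la$:
\begin{equation}\label{eq:ansatz}
\Phi:=\mathrm{id}+wN,\qquad\psi:=u_\la+w\,N\cdot\nabla u_\la-c_\la w=u_\la+c_\la w\,(|N|^2-1).
\end{equation}
The map $\Phi$ preserves the rays from the origin and is $C^1$-close to the identity. Hence it is a $C^{2,\alpha}$ diffeomorphism of $\overline\Om_\la$ onto the closure of $\Om_\la^{\bv}$, where $\bv=w|_{\p\Om_\la}$. Our candidate solution is $u:=\psi\circ\Phi^{-1}$. Since $|N|=1$ on $\p\Om_\la$, it has the Dirichlet values $0$ and $a_\la$ for every $w$. The two remaining conditions are encoded in
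\begin{equation}\label{eq:F}
F(w,\la):=\Big(-\ka\,(1+\Delta_\Phi\psi),\ \ \tfrac12\big(1-\ka^2|\nabla_\Phi\psi|^2\big)\big|_{\p\Om_\la}\Big).
\end{equation}
Here $\nabla_\Phi:=(D\Phi)^{-T}\nabla$ and $\Delta_\Phi:=\nabla_\Phi\cdot\nabla_\Phi$, so that $\nabla_\Phi(h\circ\Phi)=(\nabla h)\circ\Phi$ and $\Delta_\Phi(h\circ\Phi)=(\Delta h)\circ\Phi$ for any $C^2$ function $h$.

\begin{prop}\label{prop:lin}
The map $F$ is smooth from a neighborhood of $\{0\}\times(0,1)$ in $X\times(0,1)$ into $Z$, and $F(0,\la)=0$. If this neighborhood is small enough, then $F(w,\la)=0$ implies that $u$ solves \eqref{eq:prob} in $\Om_\la^{\bv}$ with $a=a_\la$ and $c=c_\la$. The linearization $L_\la:=D_wF(0,\la)$ is Fredholm of index zero and is given by
\begin{equation}\label{eq:L}
L_\la w=(\Delta w,\ \p_\nu w+\beta w),\qquad
\beta:=-\ka u_\la''=\begin{cases}\ka+(n-1)/\la&\text{on }\Gamma_\la,\\ \ka-(n-1)&\text{on }\Gamma_1.\end{cases}
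\end{equation}
\end{prop}

\begin{proof}
Each component of $F$ is a polynomial in $w$, $Dw$, $D^2w$ and $1/\det D\Phi$, with coefficients smooth in $(t,\theta,\la)$, and the second one does not involve $D^2w$. As H\"older spaces are Banach algebras, $F$ is smooth. The construction commutes with $O(n)$, so $F$ takes values in $Z$. Lemma \ref{lem:radial} gives $F(0,\la)=0$.

If $F(w,\la)=0$, then $-\Delta u=1$ in $\Om_\la^{\bv}$ and $|\nabla u|=c_\la$ on its boundary. Since $u$ is constant on each boundary component, $\p_\nu u=\pm c_\la$. The sign is $+$ because $\psi$ is $C^1$-close to $u_\la$ and $\Phi$ is $C^1$-close to the identity.

To linearize, replace $w$ by $\tau w$ in \eqref{eq:ansatz}. Taylor's formula gives
\[
\psi=u_\la\circ\Phi-\tau c_\la w+O(\tau^2)\qquad\text{in }C^2(\overline\Om_\la).
\]
The coefficients of $\nabla_\Phi$ and $\Delta_\Phi$ differ from those of $\nabla$ and $\Delta$ by $O(\tau)$, and $\Delta u_\la=-1$ in all of $\R^n\setminus\{0\}$. Therefore
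\[
\Delta_\Phi\psi=-1-\tau c_\la\Delta w+O(\tau^2),\qquad
\nabla_\Phi\psi=(\nabla u_\la)\circ\Phi-\tau c_\la\nabla w+O(\tau^2).
\]
On $\p\Om_\la$ we have $(\nabla u_\la)\circ\Phi=(c_\la+\tau wu_\la'')\,\nu+O(\tau^2)$. Substituting in \eqref{eq:F} yields \eqref{eq:L}, where the values of $\beta$ come from \eqref{eq:radial}.

Finally, $w\mapsto(\Delta w,\p_\nu w-w)$ is an isomorphism by Theorem \ref{thm:Schauder}. It commutes with $O(n)$, so it restricts to an isomorphism $X\to Z$. It differs from $L_\la$ by the compact operator $w\mapsto(0,(\beta+1)w|_{\p\Om_\la})$. Hence $L_\la$ is Fredholm of index zero.
\end{proof}

\section{Kernel of the linearized operator}\label{sec:kernel}

Let $H$ be a nonzero spherical harmonic of degree $k\geq0$, and let $\sigma_k=k(k+n-2)$. The function $f(r)H(\theta)$ is annihilated by the operator \eqref{eq:L} exactly when
\begin{gather}
(r^{n-1}f')'=\sigma_k\,r^{n-3}f\quad\text{in }(\la,1),\label{eq:ode}\\
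f'(1)=(\ka-n+1)f(1),\label{eq:outer}\\
\la f'(\la)+(\la\ka+n-1)f(\la)=0.\label{eq:inner}
\end{gather}
We call the degree $k$ \emph{degenerate at $\la$} if this problem has a nonzero solution. Note that the boundary conditions do not depend on $k$.

\begin{lemma}\label{lem:count}
For each $\la\in(0,1)$, at most one degree other than $1$ is degenerate at $\la$.
\end{lemma}

\begin{proof}
The degree $1$ is always degenerate, because of translations. Indeed, $f=u_\la'$ satisfies \eqref{eq:ode} with $\sigma_1=n-1$, by differentiating \eqref{eq:radial}. It satisfies \eqref{eq:outer} and \eqref{eq:inner} because $\beta=-\ka u_\la''$ and $\ka u_\la'(\la)=1=-\ka u_\la'(1)$.

It remains to exclude three distinct degenerate degrees $k_1,k_2,k_3$. Let $f_1,f_2,f_3$ be corresponding nonzero solutions. Their Wronskians vanish at both endpoints and the $\sigma_{k_i}$ are distinct, so the $f_i$ are orthogonal in $L^2(r^{n-3}dr)$. Their span is three-dimensional, and so it contains some $f=\sum\gamma_if_i\not\equiv0$ with $f(\la)=f(1)=0$. Then
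\[
0>-\int_\la^1(f')^2r^{n-1}\,dr=\int_\la^1f\,(r^{n-1}f')'\,dr=\sum_{i=1}^3\sigma_{k_i}\gamma_i^2\int_\la^1f_i^2\,r^{n-3}\,dr\geq0,
\]
a contradiction.
\end{proof}

We now make a prescribed degree $k\geq2$ degenerate. Put
\[
p:=k+n-1-\ka,\qquad q:=k-1-\la\ka,\qquad m:=(1+\la)\ka,
\]
and
\[
f_{k,\la}(r):=(k-1+\ka)\,r^k+p\,r^{2-n-k}.
\]
This function solves \eqref{eq:ode}. It also satisfies \eqref{eq:outer}, since $f_{k,\la}(1)=2k+n-2$ and $f_{k,\la}'(1)=(\ka-n+1)(2k+n-2)$. Every solution of \eqref{eq:ode}--\eqref{eq:outer} is a multiple of it, by uniqueness for the initial value problem at $r=1$. Denote the left side of \eqref{eq:inner} for $f=f_{k,\la}$ by $\la\,\delta_k(\la)$. Since $k-1+\ka=q+m$ and $k+n-1+\la\ka=p+m$,
\begin{equation}\label{eq:delta}
\la\,\delta_k(\la)=(q+m)(p+m)\,\la^k-pq\,\la^{2-n-k}.
\end{equation}

\begin{lemma}\label{lem:root}
There are numbers $0<\la_2<\la_3<\cdots$, converging to $1$, such that
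\[
\delta_k(\la_k)=0,\qquad\delta_k'(\la_k)>0,\qquad f_{k,\la_k}>0\ \text{ on }[\la_k,1].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kappa}, $\ka$ has positive derivative on $(0,1)$ and increases from $n$ to $\infty$. So $m'>0$, $p'<0$ and $q'<0$, and both $p$ and $q$ decrease from $k-1>0$ to $-\infty$. They are simultaneously positive precisely on an interval $I_k=(0,\ell_k)$, with $\ell_k<1$. For $\la\in I_k$ we have $f_{k,\la}>0$, and \eqref{eq:delta} reads $\delta_k=pq\,\la^{1-n-k}(Q_k-1)$, where
\begin{equation}\label{eq:Q}
Q_k(\la):=\la^{2k+n-2}\Big(1+\frac mp\Big)\Big(1+\frac mq\Big).
\end{equation}
Each of the three factors is positive and has positive derivative on $I_k$. Moreover, $Q_k\to0$ as $\la\to0$, and $Q_k\to\infty$ as $\la\to\ell_k$. Hence $Q_k=1$ at exactly one point $\la_k\in I_k$, and $\delta_k(\la_k)=0<\delta_k'(\la_k)$.

Raising $k$ increases $p$ and $q$ and does not change $m$. Thus $I_k\subseteq I_{k+1}$ and $Q_{k+1}(\la_k)<Q_k(\la_k)=1$, which gives $\la_{k+1}>\la_k$. Any fixed $\la\in(0,1)$ lies in $I_k$ for large $k$, and $Q_k(\la)\to0$ as $k\to\infty$. So $\la_k>\la$ for large $k$, that is, $\la_k\to1$.
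\end{proof}

\begin{remark}
For $n=k=2$ we find $I_2=(0,\frac13)$ and $Q_2=\big(\la^2(3-\la)/(1-3\la)\big)^2$. The first planar branch therefore leaves the annulus with inner radius $\la_2=2-\sqrt3$.
\end{remark}

\section{The proof of Theorem \ref{thm:branch}}\label{sec:proof}

Fix $k\geq2$ and a group $G$ admissible in degree $k$, with invariant harmonic $Y$. The functions $z_\la:=f_{k,\la}(r)Y(\theta)$ form a smooth curve in $X$. Write $z:=z_{\la_k}$ and $L:=L_{\la_k}$.

\begin{prop}\label{prop:CR}
The kernel of $L:X\to Z$ is $\R z$, its image is closed and of codimension one, and $(\p_\la L_\la)|_{\la=\la_k}\,z\notin\im L$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:root}, $Lz=0$ and the degree $k$ is degenerate at $\la_k$. Conversely, let $w\in X$ satisfy $Lw=0$. If $H$ is a spherical harmonic of degree $j$, then $r\mapsto\int_{\Sph}w(r\theta)H(\theta)\,d\theta$ solves \eqref{eq:ode}--\eqref{eq:inner} in degree $j$. By Lemma \ref{lem:count}, it vanishes unless $j\in\{1,k\}$. So $w(r\,\cdot)$ is the sum of a harmonic of degree $1$ and one of degree $k$. Both are $G$-invariant, because the projections onto these degrees commute with $O(n)$. The first is the restriction of a linear function and vanishes by (G1). By (G2), $w=f(r)Y(\theta)$, and $f$ is a multiple of $f_{k,\la_k}$. Hence $\ker L=\R z$. The claim on the image follows, since $L$ is Fredholm of index zero.

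Let $e:=(0,g)\in Z$, where $g=Y$ on the inner sphere and $g=0$ on the outer one. This element does not depend on $\la$, and by the definition of $\delta_k$,
\[
L_\la z_\la=\delta_k(\la)\,e.
\]
Differentiating at $\la_k$, we get
\[
(\p_\la L_\la)|_{\la=\la_k}\,z+L\big(\p_\la z_\la|_{\la=\la_k}\big)=\delta_k'(\la_k)\,e.
\]
As $\delta_k'(\la_k)\neq0$, it suffices to show that $e\notin\im L$. If $Lw=e$, then $w$ and $z$ are both harmonic, and Green's identity gives
\[
0=\int_{\p\Om_{\la_k}}(z\,\p_\nu w-w\,\p_\nu z)=\int_{\p\Om_{\la_k}}z\,(\p_\nu w+\beta w)=\la_k^{n-1}f_{k,\la_k}(\la_k)\int_{\Sph}Y^2>0,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
Take the $\la_k$ from Lemma \ref{lem:root}. Multiply $Y$ by a positive constant so that $\int_{\p\Om_{\la_k}}z^2=1$. Then $\hat X:=\{y\in X:\int_{\p\Om_{\la_k}}yz=0\}$ is a closed complement of $\R z$. By Propositions \ref{prop:lin} and \ref{prop:CR}, Theorem \ref{thm:CR} applies to $F$ at $(0,\la_k)$. It gives a smooth curve $(y(s),\la(s))\in\hat X\times(0,1)$, with $y(0)=0$ and $\la(0)=\la_k$, along which
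\[
F\big(s(z+y(s)),\la(s)\big)=0.
\]
Let $\bz$ and $\by(s)$ be the boundary values of $z$ and $y(s)$. Then $\langle\by(s),\bz\rangle_{\la_k}=0$, and $\bz$ has the stated form because $f_{k,\la_k}>0$. Proposition \ref{prop:lin} provides the required solution of \eqref{eq:prob}.
\end{proof}

\section{Appendix}

We state the three standard results used above, in the cases that we need.

\begin{theorem}[Crandall--Rabinowitz {\cite[Theorems 1.7 and 1.18]{CR}}]\label{thm:CR}
Let $X,Z$ be Banach spaces, and let $F$ be a $C^\infty$ map from a neighborhood of $(0,\la_*)$ in $X\times\R$ to $Z$ with $F(0,\la)\equiv0$. Suppose that $L=D_wF(0,\la_*)$ has one-dimensional kernel $\R z$ and closed image of codimension one, and that $\p_\la D_wF(0,\la_*)z\notin\im L$. Then, for any closed complement $\hat X$ of $\R z$, there is a $C^\infty$ curve $(y,\la):(-\varepsilon,\varepsilon)\to\hat X\times\R$ with $y(0)=0$, $\la(0)=\la_*$ and $F(s(z+y(s)),\la(s))\equiv0$.
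\end{theorem}

\begin{theorem}[Schauder theory {\cite[Theorems 6.30 and 6.31]{GT}}]\label{thm:Schauder}
Let $\Om$ be a smooth bounded domain with inner unit normal $\nu$, and let $\alpha\in(0,1)$. Then $w\mapsto(\Delta w,\p_\nu w-w)$ is an isomorphism from $C^{2,\alpha}(\overline\Om)$ onto $C^{0,\alpha}(\overline\Om)\times C^{1,\alpha}(\p\Om)$.
\end{theorem}

\begin{theorem}[Kinderlehrer--Nirenberg {\cite[Theorem 2]{KN}}]\label{thm:KN}
Let $\Om$ be a bounded $C^{2,\alpha}$ domain, and let $u\in C^{2,\alpha}(\overline\Om)$ satisfy $-\Delta u=1$. Suppose that on each component of $\p\Om$ the function $u$ is constant and $|\nabla u|$ is a positive constant. Then $\p\Om$ is real analytic. Consequently $u\in C^\infty(\overline\Om)$, by \cite[Theorem 6.19]{GT}.
\end{theorem}

\begin{thebibliography}{DDMW24}

\bibitem[ABM25]{ABM}
V.~Agostiniani, S.~Borghini and L.~Mazzieri, \emph{On the Serrin problem for ring-shaped domains}, J. Eur. Math. Soc. \textbf{27} (2025), 2705--2749.

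\bibitem[CFM26]{CFM}
A.~Cerezo, I.~Fern\'andez and P.~Mira, \emph{On the classification of Serrin planar domains}, arXiv:2601.09649.

\bibitem[CP23]{CP}
L.~Cavallina and G.~Poggesi, \emph{Face 2-phase: how much overdetermination is enough to get symmetry in two-phase problems}, arXiv:2312.11088.

\bibitem[CR71]{CR}
M.~G. Crandall and P.~H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem[DDMW24]{DDMW}
J.~D\'avila, M.~del Pino, M.~Musso and M.~H. Wheeler, \emph{Overhanging solitary water waves}, arXiv:2409.01182.

\bibitem[EFRS23]{EFRS}
A.~Enciso, A.~J. Fern\'andez, D.~Ruiz and P.~Sicbaldi, \emph{A Schiffer-type problem for annuli with applications to stationary planar Euler flows}, arXiv:2309.07977.

\bibitem[FMW17]{FMW17}
M.~M. Fall, I.~A. Minlend and T.~Weth, \emph{Unbounded periodic solutions to Serrin's overdetermined boundary value problem}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 737--759.

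\bibitem[FMW23]{FMW23}
M.~M. Fall, I.~A. Minlend and T.~Weth, \emph{The Schiffer problem on the cylinder and on the $2$-sphere}, arXiv:2303.17036.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem[KN77]{KN}
D.~Kinderlehrer and L.~Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

\bibitem[KS21]{KS}
N.~Kamburov and L.~Sciaraffia, \emph{Nontrivial solutions to Serrin's problem in annular domains}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{38} (2021), 1--22. Theorem numbers refer to arXiv:1902.10587.

\bibitem[Rei95]{Rei}
W.~Reichel, \emph{Radial symmetry by moving planes for semilinear elliptic BVPs on annuli and other non-convex domains}, in: Elliptic and parabolic problems (Pont-\`a-Mousson, 1994), Pitman Res. Notes Math. Ser. 325, Longman, 1995, 164--182.

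\bibitem[Ser71]{Ser}
J.~Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

\bibitem[Sir01]{Sir}
B.~Sirakov, \emph{Symmetry for exterior elliptic problems and two conjectures in potential theory}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{18} (2001), 135--156.

\bibitem[SS12]{SS}
F.~Schlenk and P.~Sicbaldi, \emph{Bifurcating extremal domains for the first eigenvalue of the Laplacian}, Adv. Math. \textbf{229} (2012), 602--632.

\end{thebibliography}

\end{document}
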